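\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rd}{\mathrm{d}}
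\newcommand{\hH}{\widehat{\mathrm{H}}}
\newcommand{\hK}{\widehat{\mathrm{K}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\QRM}{\mathrm{QRM}}
\newcommand{\NCHO}{\mathrm{NCHO}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks[3]

\title{Spectral zeta functions of quantum Rabi models \\ and non-commutative harmonic oscillators \\ at all complex arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We expand the spectral zeta functions $\zeta(\rH;s,\lambda)$ of the one- and two-photon quantum Rabi models and of the non-commutative harmonic oscillator in convergent series of Hurwitz zeta functions with explicit polynomial coefficients.
The expansion holds for every complex $s\ne1$ and all values of the parameters, on the half-plane $\rH+\Re\lambda>0$, and this half-plane is optimal.
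This extends Nakahama's formula, in which $s$ is an integer, the level splitting is small, and only the first term is evaluated.
The higher terms give analogues of Beukers' integral which are linear forms in $1,\zeta(2),\zeta(4),\ldots,\zeta(2m)$.
We also prove the expected confluence of the two-photon zeta function to the one-photon one for all $s$, with a convergent expansion of the error. \medskip

\noindent \textbf{Keywords}: quantum Rabi models; non-commutative harmonic oscillators; spectral zeta functions; Beukers' integrals; confluence.

\noindent \textbf{2020 Mathematics Subject Classification}: 81Q10; 11M41; 11M35.
\end{abstract}

\section{Introduction}

The \emph{one-photon} and \emph{two-photon quantum Rabi models} (1pQRM, 2pQRM) couple a two-level system to a bosonic mode, linearly and quadratically respectively.
The \emph{non-commutative harmonic oscillator} (NCHO) of Parmeggiani and Wakayama \cite{PW} is a matrix analogue of the harmonic oscillator.
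In the normalization of Nakahama \cite{N}, their Hamiltonians on $L^2(\BR)\otimes\BC^2$ are
\begin{align*}
\widetilde{\rH}_{1\QRM}&=\bI(\ra^\dagger\ra+g^2)+g\bsigma_1(\ra+\ra^\dagger)+\Delta\bsigma_3+\varepsilon\bsigma_1, \\
\widetilde{\rH}_{2\QRM}&=\cosh(2g)\bI\bigl(\ra^\dagger\ra+\tfrac12\bigr)+\tfrac12\sinh(2g)\bsigma_1(\ra^2+(\ra^\dagger)^2)+\Delta\bsigma_3+\varepsilon\bsigma_1, \\
\widetilde{\rH}_\NCHO&=\tfrac{\alpha+\beta}{2\sqrt{\alpha\beta(\alpha\beta-1)}}\Bigl(\bigl[\begin{smallmatrix}\alpha&0\\0&\beta\end{smallmatrix}\bigr]\bigl(\ra^\dagger\ra+\tfrac12\bigr)
+\bigl[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr]\bigl(\tfrac12(\ra^2-(\ra^\dagger)^2)+2\eta\sqrt{-1}\sqrt{\alpha\beta-1}\bigr)\Bigr).
\end{align*}
Here $\ra,\ra^\dagger$ are the annihilation and creation operators, $\bsigma_j$ are the Pauli matrices, $g,\Delta,\varepsilon,\eta\in\BR$, $\alpha,\beta>0$ and $\alpha\beta>1$.
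For an operator $\rH$ with eigenvalues $\mu_0\le\mu_1\le\cdots$, we study
\[ \zeta(\rH;s,\lambda):=\sum_{j}(\mu_j+\lambda)^{-s} \qquad (\lambda\in\BC\setminus(-\infty,-\mu_0]), \]
defined with the principal branch and continued analytically in $s$.

We treat the three models as members of one family.
For $0<\nu<\infty$, let $\cH_\nu$ be the weighted Bergman space on the unit disc, with $\Vert w^k\Vert^2=k!/(\nu)_k$, and let $\cH_\infty$ be the Fock space, with $\Vert w^k\Vert^2=k!$.
With $C_g=\cosh g$ and $S_g=\sinh g$, put
\[ \rK_\pm:=\begin{cases}(C_gw\pm S_g)\bigl((C_g\pm S_gw)\partial_w\pm\nu S_g\bigr) & (\nu<\infty),\\ (w\pm g)(\partial_w\pm g) & (\nu=\infty).\end{cases} \]
These are the operators $\frac12(\rd\tau_\nu(Y(\pm g))-\nu)$ and $\rd\tau_\flat(X(\pm g))$ of \cite[Section 2]{N}. They are self-adjoint on $\cH_\nu$, with simple spectrum $\BZ_{\ge0}$.
For $-1<\kappa<1$, let
\begin{equation}\label{def_H}
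\rH=\rH_\nu(g,\varepsilon,\Delta,\kappa):=W^{-1}\begin{bmatrix}\rK_++\varepsilon&\Delta\\\Delta&\rK_--\varepsilon\end{bmatrix},\qquad W:=\bI+\kappa\bsigma_1,
\end{equation}
which is self-adjoint for the inner product $\langle W\cdot,\cdot\rangle$. The equivalences in \cite[Section 2.4 and proof of Theorem 3.2\,(3)]{N} give
\begin{align*}
\zeta(\widetilde{\rH}_{1\QRM};s,\lambda)&=\zeta(\rH_\infty(g,\varepsilon,\Delta,0);s,\lambda),\\
\zeta(\widetilde{\rH}_{2\QRM};s,\lambda)&=2^{-s}\sum_{\nu=1/2,\,3/2}\zeta\bigl(\rH_\nu(g,\tfrac\varepsilon2,\tfrac\Delta2,0);s,\tfrac{\lambda+\nu}2\bigr),\\
\zeta(\widetilde{\rH}_{\NCHO};s,\lambda)&=2^{-s}\sum_{\nu=1/2,\,3/2}\zeta\bigl(\rH_\nu(g,\eta,-\tfrac{\kappa\nu}2,\kappa);s,\tfrac{\lambda+\nu}2\bigr),
\end{align*}
where $\tanh(2g)=1/\sqrt{\alpha\beta}$ and $\kappa=\frac{\beta-\alpha}{\alpha+\beta}$ in the last line. So it suffices to study (\ref{def_H}). Put
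\[ \delta(\lambda):=\Delta+\kappa\lambda,\qquad \rh_\pm:=\rK_\pm\pm\varepsilon+\lambda,\qquad R_m(\lambda):=\Tr\bigl((\rh_+^{-1}\rh_-^{-1})^m\bigr). \]
For the three models, the main theorem of \cite{N} states that if $N\in\BZ_{\ge2}$ and $|\delta(\lambda)|<\min_{k\ge0,\pm}|k+\lambda\pm\varepsilon|$, then
\begin{equation}\label{formula_N}
\zeta(\rH;N,\lambda)=\zeta(N,\lambda+\varepsilon)+\zeta(N,\lambda-\varepsilon)+\sum_{m=1}^\infty\frac{(-1)^N}{(N-1)!\,m}\partial_\lambda^N\bigl(\delta^{2m}R_m\bigr),
\end{equation}
where $\zeta(s,a)$ is the Hurwitz zeta function. There $R_m$ is expressed by a $2m$-fold integral, and $R_1$ is evaluated for $\nu=\frac12,\frac32,\infty$.
In this article we extend (\ref{formula_N}) to all complex $s$, determine its half-plane of convergence, and evaluate all its terms for all $\nu$.

To state the result, put $c:=1/\nu$ and
\begin{equation}\label{def_yt}
y:=\nu\sinh^2(2g),\quad t:=\nu\tanh^2(2g)\quad(\nu<\infty),\qquad y:=t:=4g^2\quad(\nu=\infty),
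\end{equation}
so that $y=t/(1-ct)$ and $0\le t<\nu$. With an indeterminate $D$, let
\begin{gather}
p(x):=x^2-\varepsilon^2,\qquad q(k):=yk(1+c(k-1)),\notag\\
a(x):=p(x)-D-q(x-\lambda),\qquad b(x):=q(x-\lambda)p(x-1),\notag\\
\cC(x):=a(x)+\cfrac{b(x)}{a(x-1)+\cfrac{b(x-1)}{a(x-2)+\cdots}}+\cfrac{b(x+1)}{a(x+1)+\cfrac{b(x+2)}{a(x+2)+\cdots}}, \label{def_C}
\end{gather}
regarded as formal power series in $D$ and $t$. We call $\varepsilon$ \emph{non-resonant} if $2\varepsilon\notin\BZ\setminus\{0\}$.
In this case $\cC(x)$ is $x^2-\omega^2$ times a unit near $x=\pm\varepsilon$ (Proposition \ref{prop_factor}), for a unique series
\begin{equation}\label{formula_omega}
\omega^2=\varepsilon^2+D+Dt\,\frac{2\lambda-1-2c(\lambda^2-\varepsilon^2-D)}{1-4(\varepsilon^2+D)}+O(t^2)\in\BC[\lambda][[D,t]].
\end{equation}
We define the ``Ap\'ery-like polynomials'' $A_{m,n}^{e,j}(\lambda)$ by the partial fraction decomposition
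\begin{equation}\label{def_A}
-\log\frac{x^2-\omega^2}{x^2-\varepsilon^2}=\sum_{m=1}^\infty\sum_{n=0}^\infty\frac{D^mt^n}{m}\sum_{e\in\{\varepsilon,-\varepsilon\}}\sum_{j=1}^{2m}\frac{A_{m,n}^{e,j}(\lambda)}{(x+e)^j}.
\end{equation}
If $\varepsilon=0$, then $e$ takes the single value $0$ and only even $j$ occur.
For resonant $\varepsilon$, we let $A_{m,n}^{e,j}$ be the polynomials $\widetilde A_{m,n}^{e,j}$ given by the finite formula (\ref{def_Atilde}), and $e$ runs over $\pm\varepsilon+\{0,\ldots,n\}$.
Finally, for a polynomial $P$, let
\[ Z_{e,j}[P](s,\lambda):=\frac{s}{(j-1)!}\sum_{i=0}^{\deg P}\frac{(-1)^iP^{(i)}(\lambda)}{i!}(s+1-i)_{j-1}\,\zeta(s+j-i,\lambda+e). \]

\begin{theorem}\label{thm_main}
Let $0<\nu\le\infty$, $g,\varepsilon,\Delta\in\BR$, $-1<\kappa<1$, and let $\mu_0$ be the lowest eigenvalue of $\rH$. Then $\mu_0\le-|\varepsilon|$, and the following hold.
\begin{enumerate}
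\item For $m\ge1$, the coefficients of the power series
\begin{equation}\label{formula_Tm}
T_m(s,\lambda)=\frac1m\sum_{n=0}^\infty t^n\sum_{e,j}Z_{e,j}\bigl[\delta^{2m}A_{m,n}^{e,j}\bigr](s,\lambda)
\end{equation}
are entire in $s$. The series converges absolutely and locally uniformly for $s\in\BC$ and $\lambda\notin(-\infty,|\varepsilon|]$. At $s=N$ it equals the $m$-th term of (\ref{formula_N}).
\item For all $s\in\BC\setminus\{1\}$ and $\Re\lambda>-\mu_0$, with absolute and locally uniform convergence,
\begin{equation}\label{formula_main}
\zeta(\rH;s,\lambda)=\zeta(s,\lambda+\varepsilon)+\zeta(s,\lambda-\varepsilon)+\sum_{m=1}^\infty T_m(s,\lambda).
\end{equation}
\item This half-plane is optimal: the series in (\ref{formula_main}) diverges for $s>1$ and $|\varepsilon|<\lambda\le-\mu_0$. This interval is non-empty whenever $\delta(|\varepsilon|)\ne0$.
\item On the whole domain $s\ne1$, $\lambda\notin(-\infty,-\mu_0]$, formula (\ref{formula_main}) holds with the series replaced by $\lim_{\theta\downarrow0}\sum_{m\ge1} T_m(s,\lambda)/\Gamma(1+\theta m)$.
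\end{enumerate}
\end{theorem}

Here the sum over $n$ is taken before the sum over $m$. For example, for 1pQRM with $\varepsilon=0$, the first term begins with
\[ T_1=\Delta^2\Bigl(s(s+1)\zeta(s+2,\lambda)+4g^2\bigl(s(s+1)(2\lambda-1)\zeta(s+2,\lambda)-2s^2\zeta(s+1,\lambda)\bigr)+\cdots\Bigr). \]

Nakahama observed that the Taylor coefficients of $R_1$ for 1pQRM contain Beukers' integral \cite{Be} for $\zeta(2)$. The next theorem extends this to all $R_m$.
We write $\zeta^*(j,a):=\zeta(j,a)$ for $j\ge2$ and $\zeta^*(1,a):=-\Gamma'(a)/\Gamma(a)$. As in \cite{N}, with indices taken modulo $2m$, let
\[ \Phi_m(u):=m(1+u_1\cdots u_{2m})+\sum_{l=1}^{2m-1}(-1)^l\sum_{k=1}^{2m}u_ku_{k+1}\cdots u_{k+l-1}. \]

\begin{theorem}\label{thm_terms}
\begin{enumerate}
\item Let $\varepsilon$ be non-resonant and $m\ge1$. There are polynomials $B_{m,n}$ such that, for all $g\in\BR$ and $\lambda\pm\varepsilon\notin-\BZ_{\ge0}$,
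\[ R_m(\lambda)=\sum_{n=0}^\infty t^n\biggl(\sum_{e,j}A_{m,n}^{e,j}(\lambda)\zeta^*(j,\lambda+e)+B_{m,n}(\lambda)\biggr). \]
They are determined by the condition that each coefficient tends to $0$ as $\lambda\to+\infty$.
\item Let $m,n\ge1$ and $d_n:=\operatorname{lcm}(1,\ldots,n)$. There are $r_0,\ldots,r_m$ with $d_n^{2m-2j}r_j\in\BZ$ and
\[ \int_{[0,1]^{2m}}\frac{\Phi_m(u)^n(u_1\cdots u_{2m})^n}{(1-u_1\cdots u_{2m})^{n+1}}\,\rd u=r_0+r_1\zeta(2)+r_2\zeta(4)+\cdots+r_m\zeta(2m). \]
\end{enumerate}
\end{theorem}

It is expected in \cite{N} that $\zeta(\rH_\nu(g/\sqrt\nu,\varepsilon,\Delta,0);s,\lambda)$ tends to $\zeta(\widetilde\rH_{1\QRM};s,\lambda)$ as $\nu\to\infty$.
This is proved there for $s\in\BZ_{\ge2}$, $\Re\lambda>|\varepsilon|$ and $|\Delta|<|\lambda-|\varepsilon||$. We prove it in general, in a stronger form which also covers NCHO.

\begin{theorem}\label{thm_confluence}
Let $g,\varepsilon,\Delta\in\BR$, let $\mu_0$ be the lowest eigenvalue of $\widetilde\rH_{1\QRM}$, and let $\Lambda\subset\BC\setminus(-\infty,-\mu_0]$ be compact.
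Let $\kappa_\nu=0$ (2pQRM) or $\kappa_\nu=-2\Delta/\nu$ (NCHO). Then there is $\nu_0$ such that, for all $\nu>\nu_0$, $\lambda\in\Lambda$ and $s\in\BC\setminus\{1\}$,
\[ \zeta\bigl(\rH_\nu(g/\sqrt\nu,\varepsilon,\Delta,\kappa_\nu);s,\lambda\bigr)=\zeta(\widetilde\rH_{1\QRM};s,\lambda)+\sum_{k=1}^\infty E_k(s,\lambda)\nu^{-k}, \]
where the $E_k$ are holomorphic and the power series in $1/\nu$ converges locally uniformly.
\end{theorem}

We compare these results with earlier work. The meromorphic continuation in $s$ is due to Ichinose--Wakayama \cite{IW} for NCHO and to Sugiyama \cite{Su} for 1pQRM.
For 1pQRM, the Mellin transform of the partition function of Reyes-Bustos and Wakayama \cite{R, RW1} gives a power series in $\Delta$ for non-integral $s$, whose terms are multiple integrals. Sums of Hurwitz zeta functions are derived from it in limiting cases in \cite{RW2}.
For NCHO with $\lambda=\eta=0$, the values at positive integers are studied in \cite{KW, O, WZ}. Wakayama--Zudilin \cite{WZ} announce a parity decomposition of those values, which should be compared with the absence of odd $j$ above.
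Theorem \ref{thm_terms}\,(1) has the shape of the connection formula for Heun equations proposed by Bonelli--Iossa--Panea Lichtig--Tanzini \cite{BIPT} and studied via continued fractions by Lisovyy--Naidiuk \cite{LN}; see Remark \ref{rem_Heun}.

The proofs rest on replacing $\cH_\nu$ by the Hardy space of a suitable disc. Self-adjointness is lost, but the spectrum is unchanged, and all the parameters, including $1/\nu$, may become complex (Section \ref{section_prelim}).
Convergence is proved in Section \ref{section_expansion}, the terms are computed in Section \ref{section_terms}, and their arithmetic is treated in Section \ref{section_Beukers}.

\section{Preliminaries}\label{section_prelim}

\subsection{First order operators on the Hardy space}

Let $\cH$ be the $\BC^2$-valued Hardy space of the unit disc, and let $\rM:=z\partial_z+1$.
Let $\cV$ be the finite-dimensional space of operators $P(z)\partial_z+Q(z)$, where $P,Q$ are $M(2,\BC)$-valued polynomials with $\deg P\le2$ and $\deg Q\le1$. We consider them on the domain of $\rM$.
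Let $\Omega'$ be the set of $\rA\in\cV$ such that $\rA+r$ is bijective for all $r\ge0$ and
\begin{equation}\label{bound_resolvent}
\sup_{r\ge0}\Vert(\rM+r)(\rA+r)^{-1}\Vert<\infty.
\end{equation}
For $V\in\cV$ we have $\Vert V(\rM+r)^{-1}\Vert\le\Vert V\rM^{-1}\Vert$. Hence, by the Neumann series, $\Omega'$ is open and (\ref{bound_resolvent}) is locally uniform.
Let $\Omega$ be the connected component of $\Omega'$ containing $\rM$.

Let $\rA\in\Omega$ have the eigenvalues $\mu_j$, repeated according to algebraic multiplicity. By (\ref{bound_resolvent}), the $k$-th singular value of $\rA^{-1}$ is $O(1/k)$.
So Weyl's inequality \cite[Chapter 1]{Si} shows that $\zeta(\rA;s):=\sum_j\mu_j^{-s}$ converges absolutely for $\Re s>1$.
Also by (\ref{bound_resolvent}), we have $r=O(|\mu_j+r|)$, and hence $|\mu_j|+r=O(|\mu_j+r|)$, uniformly in $j$ and $r\ge0$.
Therefore Lidskii's theorem \cite[Chapter 3]{Si} and the beta integral give, for $N\in\BZ_{\ge2}$,
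\begin{equation}\label{formula_Mellin}
\zeta(\rA;s)=\frac{\Gamma(N)}{\Gamma(s)\Gamma(N-s)}\int_0^\infty r^{N-s-1}\Tr\bigl((\rA+r)^{-N}\bigr)\,\rd r\qquad(1<\Re s<N).
\end{equation}
The trace norm of $(\rA+r)^{-N}$ is $O((1+r)^{1-N})$, locally uniformly in $\rA$. Thus the integral converges locally uniformly, and $\zeta(\rA;s)$ is holomorphic in $(s,\rA)$ for $\Re s>1$.

\begin{lemma}\label{lem_coercive}
Let $\rL=P\partial_z+Q\in\cV$ and $W\in M(2,\BC)$. Assume that $W$ and $P(z)/z$ for $|z|=1$ have positive definite Hermitian parts.
Then $W^{-1}\rL$ has compact resolvent, and it belongs to $\Omega$ if it has no eigenvalue in $(-\infty,0]$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ be a lower bound for the Hermitian parts, and let $T$ be the Toeplitz operator with symbol $P(z)/z$.
Then $\rL-T\rM$ is bounded. Since $T$ is block tridiagonal, $T\rM-\rM^{1/2}T\rM^{1/2}$ is also bounded. Hence, for $r>0$,
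\begin{align*}
\Re\langle(\rL+rW)f,(\rM+r)f\rangle
&\ge\gamma\bigl(\Vert\rM f\Vert^2+2r\Vert\rM^{1/2}f\Vert^2+r^2\Vert f\Vert^2\bigr)-C\Vert f\Vert\,\Vert(\rM+r)f\Vert\\
&\ge(\gamma-C/r)\Vert(\rM+r)f\Vert^2.
\end{align*}
The constants can be chosen uniformly along the segment from $(\rM,\bI)$ to $(\rL,W)$.
By the method of continuity, $\rL+rW$ is bijective for $r\ge r_0:=2C/\gamma$ along this segment, and we obtain a path in $\Omega'$ from $\rM+r_0\in\Omega$ to $W^{-1}\rL+r_0$.
In particular the resolvent is compact. If there is no eigenvalue in $(-\infty,0]$, then the path $W^{-1}\rL+r$ $(0\le r\le r_0)$ also lies in $\Omega'$.
\end{proof}

\subsection{Analytic continuation with parameters}

The next result is in the spirit of Seeley's theory of complex powers \cite{Se}. We give a direct proof.

\begin{theorem}\label{thm_continuation}
The function $(s-1)\zeta(\rA;s)$ extends holomorphically to $\BC\times\Omega$.
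\end{theorem}

\begin{proof}
First let $\rA=\rM+V$ be close to $\rM$. We call $z^{k-1}\BC^2$ the $k$-th block $(k\ge1)$, so that $\rM$ acts on it by $k$.
The non-zero blocks of $V$ have the form $V_{k+i,k}=kV_i'+V_i''$ with $i=0,\pm1$. Assume that these six matrices $V_i',V_i''$ have norm less than some $\rho<1/6$.
Put $G=(\rM+r)^{-1}$. In
\[ (\rA+r)^{-2}=-\sum_{l=0}^\infty\partial_r\bigl(G(-VG)^l\bigr), \]
the $l$-th term has trace norm at most $(l+1)(6\rho)^l\Vert G\Vert_\HS^2$, so we may apply (\ref{formula_Mellin}) with $N=2$ term by term.
For $l\ge1$, after averaging over cyclic permutations, the trace of this term is
\[ \frac{(-1)^l}{l}\sum_{\bk}V_\bk\,\partial_r^2\prod_{i=1}^l\frac1{k_i+r},\qquad V_\bk:=\tr(V_{k_1,k_2}V_{k_2,k_3}\cdots V_{k_l,k_1}). \]
Let $\rd\xi$ be the uniform probability measure on the simplex $\xi_i\ge0$, $\sum_{i=1}^l\xi_i=1$, and put $\bar k=\sum\xi_ik_i$.
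By Feynman's identity $\prod_i(k_i+r)^{-1}=\int(\bar k+r)^{-l}\rd\xi$, we get, for $1<\Re s<2$,
\[ \zeta(\rA;s)=2\zeta(s)+\sum_{l=1}^\infty\zeta_l(s),\qquad \zeta_l(s):=\frac{(-1)^l(s)_l}{l!}\sum_\bk V_\bk\int\bar k^{-s-l}\,\rd\xi. \]

Write $k_i=k+j_i$ with $k=\min_ik_i$. At most $3^l$ sequences $(j_i)$ contribute, and they satisfy $0\le j_i\le l$. Fix one of them, and let $|s|=R\notin\BZ$.

A term with $k\le l$ is entire. We have $|V_\bk|\le2(2\rho)^l\prod_ik_i$ and $1\le\bar k\le2l$, so Feynman's identity at $r=0$ gives $|V_\bk\int\bar k^{-s-l}\rd\xi|\le2(2\rho)^l(2l)^R$.

For $k>l$, we fix $\xi$ and expand $V_\bk=\sum_{h=0}^lc_h\bar k^{l-h}$. Here $c_h$ is independent of $k$, and $|c_h|\le2\binom lh\rho^l(l+1)^h$. Then
\[ \sum_{k>l}V_\bk\bar k^{-s-l}=\sum_{h=0}^lc_h\zeta(s+h,v),\qquad v:=l+1+\sum_i\xi_ij_i\in[l+1,2l+1]. \]
The poles on the right are cancelled by $(s-1)(s)_l$. Moreover, $|\zeta(s+h,v)|\le C_Rv^{1+R-h}$ for all $h\ge0$ and $v\ge1$.
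This follows from the defining series if $h\ge R+2$, and from the Euler--Maclaurin formula for the finitely many other $h$.
So the sum is bounded by $2C_R(2\rho)^l(2l+1)^{1+R}$.

Since $(s)_l/l!=O(l^R)$, we conclude that $(s-1)\zeta_l(s)$ is entire and is $O(l^{2R+1}(6\rho)^l)$ on $|s|=R$.
As $R$ is arbitrary, $(s-1)\zeta(\rA;s)$ is entire for every $\rA$ near $\rM$.

We now pass to all of $\Omega$ by Hartogs' argument. Write $(s-1)\zeta(\rA;s)=\sum_nf_n(\rA)(s-\frac32)^n$, with $f_n$ holomorphic on $\Omega$.
By Cauchy's estimate, the functions $\frac1n\log|f_n|$ are locally uniformly bounded above, and each is subharmonic or identically $-\infty$.
On a connected open set, such a sequence either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{Ho}.
The latter is impossible, since the sequence tends to $-\infty$ at every point near $\rM$. Hence the Taylor series converges locally uniformly on $\BC\times\Omega$.
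\end{proof}

\subsection{Hamiltonians with complex parameters}

Let $c,y,\varepsilon,\Delta,\kappa\in\BC$ satisfy $1+cy\notin(-\infty,0]$ and $|\kappa|<1$. We define $\hH$ by (\ref{def_H}), with $\rK_\pm$ replaced by
\[ \hK_+:=z(1+cz)\partial_z+z,\qquad \hK_-:=(z-y)\partial_z. \]
Since $1+cz\ne0$ on the segment $[0,y]$, there is an open disc $B\supset[0,y]$ with $1+cz\ne0$ on $\overline B$.
We let $\hH$ act on the Hardy space of $B$. After an affine change of variable, it belongs to $\cV$.

\begin{proposition}\label{prop_model}
\begin{enumerate}
\item $\hH$ has compact resolvent, and its eigenvalues and their algebraic multiplicities do not depend on $B$. If $\Delta=\kappa=0$, the eigenvalues lie in $\pm\varepsilon+\BZ_{\ge0}$.
\item The set $\mathcal U$ of $(\lambda,c,y,\varepsilon,\Delta,\kappa)$ for which $\hH+\lambda$ has no eigenvalue in $(-\infty,0]$ is open, and $(s-1)\zeta(\hH+\lambda;s)$ is holomorphic on $\BC\times\mathcal U$.
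\item If $c=1/\nu$ and $y$ is given by (\ref{def_yt}) with $g\in\BR$, then $\hH$ and $\rH$ have the same eigenvalues with the same algebraic multiplicities. Here $\varepsilon,\Delta,\kappa$ may be complex.
\end{enumerate}
\end{proposition}

\begin{proof}
(1), (2) The condition on $P$ in Lemma \ref{lem_coercive} says that the vector fields $(z-y)\partial_z$ and $z(1+cz)\partial_z$ point strictly outward on $\partial B$.
For the first field, this holds because $y\in B$. The map $v=z/(1+cz)$ sends the second field to $v\partial_v$ and sends $B$ to a disc containing $0$, so it holds for the second as well.
The same $B$ serves for all nearby parameters. Thus Lemma \ref{lem_coercive} and Theorem \ref{thm_continuation} give (2) and the compactness.

A Jordan chain of $\hH$ solves a linear differential system whose finite singular points are among $0$, $y$ and $-1/c$.
A solution holomorphic near $[0,y]$ therefore extends to every convex open set containing $[0,y]$ on which $1+cz\ne0$, and in particular to a neighbourhood of $\overline B$.
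So the generalized eigenspaces consist of the solutions holomorphic near $[0,y]$, whatever $B$ is.
Finally, an eigenvalue of $\hK_+$ (resp.\ $\hK_-$) equals the order of vanishing of the eigenfunction at $0$ (resp.\ $y$).

(3) Let $g\ne0$. A direct calculation shows that the substitution
\begin{align*}
f(w)&=(C_g-S_gw)^{-\nu}\phi(z), & z&=\nu\sinh(2g)\frac{C_gw+S_g}{C_g-S_gw} & (\nu&<\infty),\\
f(w)&=\exp(gw)\phi(z), & z&=2g(w+g) & (\nu&=\infty)
\end{align*}
transforms $\rK_\pm$ into $\hK_\pm$. For $\nu<\infty$, it sends $w=-\tanh g,\ \tanh g,\ -\coth g,\ \coth g$ to $z=0,\ y,\ -\nu,\ \infty$, so the image of the unit disc is a possible choice of $B$.
For every $\nu$, a generalized eigenvector of $\rH$ thus gives a solution holomorphic near $[0,y]$.
Conversely, such a solution gives a function $f$ which is holomorphic near the closed unit disc if $\nu<\infty$.
If $\nu=\infty$, then $f$ is entire of exponential type, since the system has bounded coefficients at infinity. In both cases $f$ lies in the domain of $\rH$.

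If $g=0$, take $B$ centred at $0$. Then $\rH$ and $\hH$ are block triangular in the monomial basis, with the same diagonal blocks.
Hence $\Tr((\rH+r)^{-2})=\Tr((\hH+r)^{-2})$ for large $r$, and Lidskii's theorem gives the assertion.
\end{proof}

\section{Power series expansion of spectral zeta functions}\label{section_expansion}

From now on $\nu$, $\varepsilon$, $\Delta$, $\kappa$ are as in Theorem \ref{thm_main}, while $y$ may be complex in $\hH$.
Let $\rH(\tau)$ and $\hH(\tau)$ be obtained by replacing $(\Delta,\kappa)$ with $(\tau\Delta,\tau\kappa)$. Conjugation by $\bsigma_3$ changes $\tau$ into $-\tau$.
We need (\ref{formula_N}) for the non-self-adjoint operators too, so we include a short proof.

\begin{lemma}\label{lem_trace}
Let $N\in\BZ_{\ge2}$ and $\lambda\pm\varepsilon\notin-\BZ_{\ge0}$. For small $\tau$,
\[ \Tr\bigl((\rH(\tau)+\lambda)^{-N}\bigr)=\Tr\bigl((\rH(0)+\lambda)^{-N}\bigr)+\sum_{m=1}^\infty\frac{(-1)^N\tau^{2m}}{(N-1)!\,m}\partial_\lambda^N(\delta^{2m}R_m). \]
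The same holds for $\hH$, with $\rh_\pm$ and $R_m$ formed from $\hK_\pm$.
\end{lemma}

\begin{proof}
Let $\rh=\operatorname{diag}(\rh_+,\rh_-)$, $X=\tau\delta\rh^{-1}\bsigma_1$ and $X'=\partial_\lambda X$. The operators $\rh^{-1}$, $X$, $X'$ are Hilbert--Schmidt, and
\[ (\rH(\tau)+\lambda)^{-1}=(1+X)^{-1}\rh^{-1}(1+\tau\kappa\bsigma_1)=\rh^{-1}+X'+(1+X)^{-1}\bigl([\rh^{-1},X]-XX'\bigr). \]
The last summand is of trace class, and the commutator contributes zero to its trace. So its trace is
\[ -\partial_\lambda\sum_{l\ge2}\frac{(-1)^l}{l}\Tr X^l=-\partial_\lambda\sum_{m\ge1}\frac{(\tau\delta)^{2m}}mR_m. \]
Now apply $(-\partial_\lambda)^{N-1}/(N-1)!$. The operator $\partial_\lambda^NX$ is of trace class and off-diagonal, so its trace is zero.
\end{proof}

Taking $\delta=1$ and $N=2$, we see that $\partial_\lambda^2R_m$ is determined by the eigenvalues. Also $R_m\to0$ as $\lambda\to+\infty$.
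Hence, by Proposition \ref{prop_model}, the function $R_m$ formed from $\hK_\pm$ is independent of $B$, and it agrees with the original one when $y$ is given by (\ref{def_yt}).

For $\lambda\notin(-\infty,|\varepsilon|]$, Proposition \ref{prop_model} allows us to define $T_m$ by the Taylor expansion
\begin{equation}\label{def_Tm}
\zeta(\hH(\tau)+\lambda;s)=\sum_{m=0}^\infty T_m(s,\lambda)\tau^{2m}.
\end{equation}
We show in Section \ref{section_terms} that this agrees with (\ref{formula_Tm}). For real $g$, we have $T_0=\zeta(s,\lambda+\varepsilon)+\zeta(s,\lambda-\varepsilon)$.
If $y=t/(1-ct)$, then $1+cy=(1-ct)^{-1}\notin(-\infty,0]$ on the disc $|t|<\nu$. Thus $(s-1)T_m$ and $R_m$ are holomorphic in $t$ on this disc, and the expansions
\begin{equation}\label{def_Tmn}
T_m=\sum_{n=0}^\infty T_{m,n}(s,\lambda)t^n,\qquad R_m=\sum_{n=0}^\infty R_{m,n}(\lambda)t^n
\end{equation}
converge absolutely and locally uniformly (for $s\ne1$) for every real $g$.

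The radius of convergence of (\ref{def_Tm}) is controlled by the following lemma.

\begin{lemma}\label{lem_range}
Let $g\in\BR$. For $\tau\in\BC$ with $|\tau|\le1$, every eigenvalue $\mu$ of $\rH(\tau)$ satisfies $\Re\mu\ge\mu_0$.
\end{lemma}

\begin{proof}
Let $f\in\cH_\nu\otimes\BC^2$ be a unit eigenvector. Put $E=\langle\rH(0)f,f\rangle\in\BR$ and $\rho=\langle\bsigma_1f,f\rangle\in[-1,1]$. Then $\mu=\varphi(\tau)$, where
\[ \varphi(v):=\frac{E+v\Delta\rho}{1+v\kappa\rho}. \]
The numbers $\varphi(1)$ and $\varphi(-1)$ are the Rayleigh quotients of $\rH$ at $f$ and $\bsigma_3f$ for $\langle W\cdot,\cdot\rangle$, so both are at least $\mu_0$.
If $\varphi$ is not constant, it is a real M\"obius map with no pole in $|v|\le1$. It therefore maps this disc onto the disc whose diameter joins $\varphi(1)$ and $\varphi(-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}\,(2)--(4), with $T_m$ defined by (\ref{def_Tm})]
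The case $\tau=0$ of Lemma \ref{lem_range} gives $\mu_0\le-|\varepsilon|$.

(2) Let $\Re\lambda>-\mu_0$. By Lemma \ref{lem_range} and Proposition \ref{prop_model}, the left side of (\ref{def_Tm}) is holomorphic in $(s,\lambda,\tau)$ near every point with $s\ne1$ and $|\tau|\le1$.
So we may put $\tau=1$, and Cauchy's estimate gives the stated convergence.

(3) For $0\le\tau\le1$, the lowest eigenvalue $\mu_0(\tau)$ of $\rH(\tau)$ is continuous, and $\mu_0(0)+\lambda>0\ge\mu_0(1)+\lambda$.
Let $\tau_0\in(0,1]$ be the first zero of $\mu_0(\tau)+\lambda$. The function $\zeta(\rH(\tau);s,\lambda)$ is analytic on $[0,\tau_0)$, and it is unbounded there since it exceeds $(\mu_0(\tau)+\lambda)^{-s}$.
If $\sum T_m$ converged, then (\ref{def_Tm}) would hold on $[0,\tau_0)$ and would be bounded by Abel's theorem. This is a contradiction.

Suppose next that $\mu_0=-|\varepsilon|$. Then $W(\rH+|\varepsilon|)=\rH(0)+|\varepsilon|+\delta(|\varepsilon|)\bsigma_1$ is non-negative.
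Take $0\ne f\in\ker(\rH(0)+|\varepsilon|)$ with only one non-zero component. The quadratic form of the non-negative operator vanishes at $f$, so $f$ is in its kernel. Hence $\delta(|\varepsilon|)=0$.

(4) For $0\le\tau\le1$, the eigenvalues of $\rH(\tau)$ are real and at least $\mu_0$. So the series (\ref{def_Tm}), viewed in the variable $\tau^2$, continues holomorphically along $[0,1]$.
By Mittag-Leffler's theorem \cite[Sections 4.11 and 8.10]{Ha}, if a germ $F(v)=\sum a_mv^m$ continues holomorphically along $[0,1]$, then $\sum a_m/\Gamma(1+\theta m)\to F(1)$ as $\theta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_confluence}]
The operator in question corresponds to $y=\sinh^2(2g\sqrt c)/c$ and to $\kappa=0$ or $\kappa=-2\Delta c$. These are entire functions of $c$, and at $c=0$ they give the parameters of $\widetilde\rH_{1\QRM}$.
Since $\mathcal U$ is open and $\Lambda$ is compact, there is $\nu_0$ such that the parameters stay in $\mathcal U$ for $|c|<1/\nu_0$ and $\lambda\in\Lambda$.
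By Proposition \ref{prop_model}\,(2), the Taylor series at $c=0$ converges on this disc for all $s\ne1$.
\end{proof}

\section{Computation of each term}\label{section_terms}

We first write $R_{m,n}$ as a sum of values of a rational function. A \emph{zigzag} is a sequence $\bl=(l_1,\ldots,l_{2m})$ of integers with
\[ l_1\le l_2\ge l_3\le\cdots\le l_{2m}\ge l_{2m+1}:=l_1,\qquad \min_il_i=0. \]
Put $n_i^+=l_{2i}-l_{2i-1}$, $n_i^-=l_{2i}-l_{2i+1}$ and $|\bl|=\sum_in_i^+=\sum_in_i^-$, so that $0\le l_i\le|\bl|$. Define $F_{m,n}$ by
\begin{equation}\label{def_F}
\sum_{n=0}^\infty F_{m,n}(x)t^n:=\sum_{\bl}\prod_{i=1}^m\frac{\prod_{l_{2i-1}<l\le l_{2i}}\bigl(-q(x-\lambda+l)\bigr)}{(x+\varepsilon+l_{2i-1})_{n_i^++1}\,(x-\varepsilon+l_{2i+1})_{n_i^-+1}}.
\end{equation}
The summand is a multiple of $y^{|\bl|}$, so only the finitely many zigzags with $|\bl|\le n$ contribute to $F_{m,n}$.
Each summand is $O(x^{-2m})$ as $x\to\infty$ and has poles of order at most $2m$. Hence there are polynomials $\widetilde A_{m,n}^{e,j}(\lambda)$ with
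\begin{equation}\label{def_Atilde}
F_{m,n}(x)=\sum_{e\in\pm\varepsilon+\{0,\ldots,n\}}\sum_{j=1}^{2m}\frac{\widetilde A_{m,n}^{e,j}(\lambda)}{(x+e)^j},\qquad \sum_e\widetilde A_{m,n}^{e,1}=0.
\end{equation}

\begin{proposition}\label{prop_zigzag}
For every $\varepsilon$ and $\lambda\pm\varepsilon\notin-\BZ_{\ge0}$, we have
\[ R_{m,n}(\lambda)=\sum_{k=0}^\infty F_{m,n}(\lambda+k)=\sum_{e,j}\widetilde A_{m,n}^{e,j}(\lambda)\zeta^*(j,\lambda+e). \]
In particular, $R_{m,n}(\lambda)\to0$ as $\lambda\to+\infty$.
\end{proposition}

\begin{proof}
We use $\hK_\pm$, with $y$ small and $B$ centred at $0$. Then
\[ \rh_+z^k=(\lambda+\varepsilon+k)z^k+(1+ck)z^{k+1},\qquad \rh_-z^k=(\lambda-\varepsilon+k)z^k-ykz^{k-1}. \]
In the monomial basis the inverses are triangular, and for $h\ge0$,
\[ (\rh_+^{-1})_{k+h,k}=\frac{(-1)^h\prod_{k<l\le k+h}(1+c(l-1))}{(\lambda+\varepsilon+k)_{h+1}},\qquad
(\rh_-^{-1})_{k,k+h}=\frac{\prod_{k<l\le k+h}(yl)}{(\lambda-\varepsilon+k)_{h+1}}. \]
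The Taylor series of $\rh_-^{-1}$ in $y$ converges in Hilbert--Schmidt norm. Thus, coefficientwise in $y$,
\begin{equation}\label{formula_paths}
R_m=\sum_{k_1\le k_2\ge\cdots\le k_{2m}\ge k_1}\ \prod_{i=1}^m(\rh_-^{-1})_{k_{2i+1},k_{2i}}(\rh_+^{-1})_{k_{2i},k_{2i-1}}\qquad(k_i\ge0,\ k_{2m+1}=k_1).
\end{equation}
A closed path crosses each edge $\{l-1,l\}$ equally often in both directions, and each pair of crossings contributes $-q(l)$ to the numerator.
Writing $k_i=k+l_i$ with $k=\min_ik_i$, we get the first equality. The second follows from (\ref{def_Atilde}).
Finally, the numerators in $F_{m,n}(\lambda+k)$ do not involve $\lambda$, so $F_{m,n}(\lambda+k)=O((\lambda+k)^{-2m})$ uniformly for $k\ge0$ and large $\lambda$.
\end{proof}

For non-resonant $\varepsilon$, this expression collapses to the one given by the continued fraction.
Let $\mathcal R$ be the ring of polynomials in $\lambda$ whose coefficients are rational functions of $x$ regular at $\pm\varepsilon$.
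Non-resonance means that $p(\pm\varepsilon+i)\ne0$ for all integers $i\ne0$. So $\cC\in\mathcal R[[D,t]]$, with constant term $p$.
Dividing by $p$ with remainder, order by order, we obtain a unique factorization
\[ \cC(x)=\Pi(x)U(x),\qquad \Pi(x)=p(x)+\pi_1x+\pi_0, \]
where $U\in\mathcal R[[D,t]]$ has constant term $1$, and $\pi_0,\pi_1\in\BC[\lambda][[D,t]]$ have constant term $0$.

\begin{proposition}\label{prop_factor}
Let $\varepsilon$ be non-resonant. Then $\pi_1=0$, and $D$ divides $\pi_0$. Put $\omega^2:=\varepsilon^2-\pi_0$ and define $A_{m,n}^{e,j}$ by (\ref{def_A}). Then $A_{m,n}^{e,j}=\sum_{l=0}^n\widetilde A_{m,n}^{e+l,j}$, and
\[ B_{m,n}(\lambda):=R_{m,n}(\lambda)-\sum_{e,j}A_{m,n}^{e,j}(\lambda)\zeta^*(j,\lambda+e) \]
is a polynomial.
\end{proposition}

\begin{proof}
Put $\mathcal G=\sum_{m\ge1,n\ge0}\frac1mR_{m,n}D^mt^n$. Its coefficients can have poles only at the points $\lambda_0=-e-k$ with $e\in\{\pm\varepsilon\}$ and $k\in\BZ_{\ge0}$.
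Fix such a point. We claim that
\begin{equation}\label{claim_regular}
\text{all coefficients of }\ \mathcal G+\log\frac{\Pi(\lambda+k)}{p(\lambda+k)}\ \text{ are regular at }\lambda_0.
\end{equation}
Note that $p(\lambda_0+i)\ne0$ for all integers $i\ne k$. Fix $n$, and take an integer $L>k+n$.
The matrix $J=\rh_+\rh_--D$ is tridiagonal, with $J_{i,i}=a(\lambda+i)$ and $J_{i-1,i}J_{i,i-1}=-b(\lambda+i)$.
Let $J_I$ be its principal submatrix on an interval $I$ of indices.
Since $\rh_+$ is lower and $\rh_-$ is upper triangular, their product and their inverses commute with truncation to $[0,L)$. Hence
\[ \mathcal G_L:=-\log\frac{\det J_{[0,L)}}{\prod_{i=0}^{L-1}p(\lambda+i)} \]
is obtained from $\mathcal G$ by keeping in (\ref{formula_paths}) only the paths inside $[0,L)$.
An omitted path of order at most $n$ in $t$ stays in $[L-n,\infty)$, and so avoids $k$. Thus $\mathcal G-\mathcal G_L$ is regular at $\lambda_0$ modulo $t^{n+1}$.
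Taking the Schur complement at the index $k$, we have
\[ \det J_{[0,L)}\equiv\det J_{[0,k)}\cdot\det J_{(k,L)}\cdot\cC(\lambda+k)\pmod{t^{n+1}}. \]
Indeed, the first fraction in (\ref{def_C}) terminates because $b(\lambda)=0$, and cutting off the second at $a(\lambda+L-1)$ causes an error $O(t^{L-k})$.
The two determinants on the right and $U(\lambda+k)$ have coefficients regular at $\lambda_0$, and their constant terms do not vanish there. This proves (\ref{claim_regular}).

Write $-\log(\Pi(x)/p(x))=\sum_{e\in\{\pm\varepsilon\}}\sum_jc_{e,j}(x+e)^{-j}$, with $c_{e,j}\in\BC[\lambda][[D,t]]$.
By (\ref{claim_regular}), each coefficient of $\mathcal G-\sum_{e,j}c_{e,j}\zeta^*(j,\lambda+e)$ is entire in $\lambda$.
By Proposition \ref{prop_zigzag} and $\zeta^*(j,v+1)=\zeta^*(j,v)-v^{-j}$, it is also a finite sum
\[ \sum_{e\in\{\pm\varepsilon\}}\sum_jP_{e,j}(\lambda)\zeta^*(j,\lambda+e)+P_0(\lambda), \]
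with polynomials $P_{e,j}$ and a rational function $P_0$.
If some $P_{e,j}$ were non-zero, the largest such $j$ for this $e$ would produce a pole at $-e-k$ for large $k$. So all $P_{e,j}$ vanish, and $P_0$ is a polynomial.
This means that $c_{e,j}=\sum_{m\ge1,n\ge0}\frac1mD^mt^n\sum_l\widetilde A_{m,n}^{e+l,j}$.
In particular $\Pi=p$ at $D=0$, and $-\pi_1=\sum_ec_{e,1}=0$ by (\ref{def_Atilde}). All the assertions follow.
\end{proof}

Together with (\ref{def_Tmn}) and Proposition \ref{prop_zigzag}, this proves Theorem \ref{thm_terms}\,(1). Solving $\cC(\omega)=0$ to first order in $t$ gives (\ref{formula_omega}).

\begin{remark}\label{rem_Heun}
By the Taylor expansion of $\log\Gamma$, Proposition \ref{prop_factor} can be written as the formal identity
\[ -\log\det(1-D\rh_+^{-1}\rh_-^{-1})=\log\frac{\Gamma(\lambda+\omega)\Gamma(\lambda-\omega)}{\Gamma(\lambda+\varepsilon)\Gamma(\lambda-\varepsilon)}+\sum_{m,n}\frac{D^mt^n}{m}B_{m,n}(\lambda). \]
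The equation $\cC(\omega)=0$ is the classical continued fraction equation for a Floquet exponent.
The idea that Heun connection coefficients contain such a Gamma factor is taken from \cite{BIPT, LN}. We have proved only the form needed here, namely that the remaining factor has polynomial coefficients in $\lambda$.
\end{remark}

It remains to pass from integers $N$ to complex $s$.

\begin{proof}[Proof of Theorem \ref{thm_main}\,(1)]
Fix $m\ge1$ and $n\ge0$, and put $P_{e,j}=\delta^{2m}A_{m,n}^{e,j}$. By Proposition \ref{prop_factor}, or by Proposition \ref{prop_zigzag} in the resonant case,
\[ f(\lambda):=\delta^{2m}R_{m,n}=\sum_{e,j}P_{e,j}(\lambda)\zeta^*(j,\lambda+e)+P_0(\lambda),\qquad \sum_eP_{e,1}=0, \]
with a polynomial $P_0$. Let $d\ge0$ bound the degrees of all these polynomials. Take $\lambda>|\varepsilon|$ and $N>\Re s>d+1$.
Since (\ref{formula_Mellin}) converges locally uniformly in the parameters, we may take Taylor coefficients in $\tau$ and $t$ under the integral sign. By Lemma \ref{lem_trace},
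\[ mT_{m,n}(s,\lambda)=\mathcal If:=\frac{(-1)^N}{\Gamma(s)\Gamma(N-s)}\int_0^\infty r^{N-s-1}f^{(N)}(\lambda+r)\,\rd r. \]
The transform $\mathcal I$ kills polynomials of degree at most $d$. For $l\ge1$ and $v=e+k$, the beta integral gives
\[ \mathcal I\bigl((\lambda+v)^{-l}\bigr)=\frac{(s)_l}{(l-1)!}(\lambda+v)^{-s-l}=s\Res_{z=-v}\frac{(\lambda-z)^{-s-1}}{(z+v)^l}. \]
Now $f^{(N)}$ is the sum, over $e$, $j$ and $k\ge0$, of the $N$-th derivatives of the principal parts of $P_{e,j}(\lambda)(\lambda+e+k)^{-j}$.
These principal parts have coefficients $O(k^d)$, so the sum can be integrated term by term. We obtain
\[ \mathcal If=s\sum_{e,j}\sum_{k=0}^\infty\Res_{z=-e-k}\frac{(\lambda-z)^{-s-1}P_{e,j}(z)}{(z+e+k)^j}. \]
Insert $P_{e,j}(z)=\sum_i(-1)^iP_{e,j}^{(i)}(\lambda)(\lambda-z)^i/i!$, and use
\[ \Res_{z=-e-k}\frac{(\lambda-z)^{i-s-1}}{(z+e+k)^j}=\frac{(s+1-i)_{j-1}}{(j-1)!}(\lambda+e+k)^{i-s-j}. \]
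Summing over $k$ gives $mT_{m,n}=\sum_{e,j}Z_{e,j}[P_{e,j}]$. By analytic continuation, this holds for all $s$ and all $\lambda\notin(-\infty,|\varepsilon|]$.

The right side is entire in $s$. For $j\ge2$, the factor $(s+1-i)_{j-1}$ cancels the pole of $\zeta(s+j-i,\lambda+e)$. For $j=1$, the residues cancel in the sum over $e$.
The convergence follows from (\ref{def_Tmn}), and extends to $s=1$ by the maximum principle. The value at $s=N$ is given by Lemma \ref{lem_trace}.
\end{proof}

\begin{remark}
At $s=N\in\BZ_{\ge2}$, the identity for $T_{m,n}$ continues to all $\lambda$ with $\lambda\pm\varepsilon\notin-\BZ_{\ge0}$, and the series for $R_m$ in (\ref{def_Tmn}) converges locally uniformly there.
So (\ref{formula_Tm}) also evaluates every term of (\ref{formula_N}) throughout the range considered in \cite{N}.
\end{remark}

\section{Higher Beukers integrals and Ap\'ery numbers}\label{section_Beukers}

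In this section $\varepsilon=0$. The treatment of denominators below follows the usual method for linear forms in zeta values (see, e.g., \cite{BR}).

\begin{proof}[Proof of Theorem \ref{thm_terms}\,(2)]
Let $\nu=\infty$ and $\lambda>0$, and write $v=u_1\cdots u_{2m}$. By \cite[Theorem 1.2\,(1)]{N},
\[ R_m(\lambda)=\int_{[0,1]^{2m}}\exp\biggl(-t\frac{\Phi_m(u)}{1-v}\biggr)\frac{v^{\lambda-1}}{1-v}\,\rd u. \]
The function $\Phi_m/(1-v)$ is bounded, since $\Phi_m(1,\ldots,1)=0$ and $1-u_j\le1-v$. Expanding the exponential, we get
\[ J_{m,n}(\lambda):=\int_{[0,1]^{2m}}\frac{\Phi_m(u)^nv^{\lambda-1}}{(1-v)^{n+1}}\,\rd u=(-1)^nn!\,R_{m,n}(\lambda). \]
By (\ref{def_F}),
\[ (-1)^nn!\,F_{m,n}(x)=\sum_{|\bl|=n}\frac{n!}{n_1^-!\cdots n_m^-!}\prod_{i=1}^m\frac{(x-\lambda+l_{2i-1}+1)_{n_i^+}}{(x+l_{2i-1})_{n_i^++1}}\cdot\frac{n_i^-!}{(x+l_{2i+1})_{n_i^-+1}}. \]
Each of the $2m$ fractions in the product is a linear combination of $(x+l)^{-1}$ with $0\le l\le n$.
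The coefficients have the form $\pm\binom{n_i^+}{h}\binom{h'-\lambda}{n_i^+}$ or $\pm\binom{n_i^-}{h}$ with $h,h'\in\BZ$, so they are integer-valued polynomials in $\lambda$.
We multiply out and repeatedly use
\[ \frac1{(x+l)(x+l')}=\frac1{l'-l}\biggl(\frac1{x+l}-\frac1{x+l'}\biggr)\qquad(l\ne l'). \]
Each use removes one linear factor and introduces a denominator dividing $d_n$. Hence
\[ (-1)^nn!\,F_{m,n}(x)=\sum_{l=0}^n\sum_{j=1}^{2m}\frac{\gamma_{l,j}(\lambda)}{(x+l)^j}, \]
where $d_n^{2m-j}\gamma_{l,j}$ is integer-valued of degree at most $n$.
By Proposition \ref{prop_factor}, $\sum_l\gamma_{l,j}=0$ for odd $j$, and
\[ J_{m,n}(\lambda)=\sum_{j=1}^ma_j(\lambda)\zeta(2j,\lambda)+a_0(\lambda),\qquad a_j=\sum_l\gamma_{l,2j}\ \ (j\ge1),\qquad a_0=-\sum_{l,j}\sum_{i=0}^{l-1}\frac{\gamma_{l,j}(\lambda)}{(\lambda+i)^j}. \]
By the same proposition $a_0$ is a polynomial, so we may replace each of its summands by its polynomial part.

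An integer-valued polynomial of degree at most $n$ has the form $P=\sum_{h=0}^nb_h\binom{\lambda+i}h$ with $b_h\in\BZ$.
The polynomial part of $P/(\lambda+i)$ is $\sum_{h=1}^n\frac{b_h}h\binom{\lambda+i-1}{h-1}$, and $d_n$ times it is integer-valued.
Applying this $j$ times, we see that $d_n^{2m}a_0$ is integer-valued.
Finally put $\lambda=n+1$, and use $\zeta(2j,n+1)=\zeta(2j)-\sum_{i=1}^ni^{-2j}$.
\end{proof}

\begin{example}
By (\ref{formula_omega}) and Theorem \ref{thm_terms}\,(1), $J_{2,1}(\lambda)=16-2(2\lambda-1)\bigl(4\zeta(2,\lambda)+\zeta(4,\lambda)\bigr)$. In particular,
\[ \int_{[0,1]^4}\frac{\Phi_2(u)\,u_1u_2u_3u_4}{(1-u_1u_2u_3u_4)^2}\,\rd u=46-24\zeta(2)-6\zeta(4). \]
\end{example}

\begin{example}
Nakahama \cite{N} asks which Ap\'ery-like numbers arise for $\nu\ne\frac12,\frac32$. Let $m=1$ and $\nu<\infty$.
The zigzag $(0,n)$ contributes $(-\sinh^2 2g)^n(x-\lambda+1)_n(x-\lambda+\nu)_n/((x)_{n+1})^2$ to (\ref{def_F}).
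Adding the coefficients of its double poles and using Proposition \ref{prop_factor}, we find that the Taylor coefficient of $(-\sinh^22g)^n$ in $R_1$ is
\[ \zeta(2,\lambda)\sum_{l=0}^n\binom nl^2\binom{\lambda+l-1}n\binom{\lambda+l-\nu}n \]
plus a polynomial in $\lambda$. For $\nu=1$ and $\lambda=n+1$, the sum is $\sum_l\binom nl^2\binom{n+l}l^2$, which is Ap\'ery's sequence for $\zeta(3)$.
\end{example}

\end{document}
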